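\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{L_{\mathrm F}}
\newcommand{\B}{L_{\mathrm B}}
\DeclareMathOperator*{\argmin}{arg\,min}
\title[Unimodal lattice energies]{On exact lattice minimizers for screened Riesz and unimodal potentials in dimension three, and the BCC to FCC transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Luo and Wei proved that the three-dimensional Yukawa lattice energy is minimized by BCC or FCC, with a single transition. We prove this classification, at every density, for every potential
\[
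 f(r)=\int_0^\infty e^{-\pi tr^2}\,w(t)\,t^{-1/4}\,dt
\]
with a nonnegative unimodal weight $w$. There is exactly one transition if $w$ is not monotone, and none otherwise. In particular, we determine the minimizers for $e^{-\kappa r}/r^s$ for all $s\ge0$ and $\kappa>0$. The conclusion can fail for a sum of two Yukawa potentials.
\end{abstract}
\maketitle

\section{Introduction and main results}

Particles with the screened Coulomb repulsion $e^{-\kappa r}/r$ are expected to form a body-centred cubic (BCC) crystal when the screening is weak and a face-centred cubic (FCC) crystal when it is strong~\cite{RKG}. Luo and Wei~\cite{LWY} proved this among Bravais lattices and showed that the change occurs once. In this paper we show that their conclusion follows from a single qualitative property of the potential, which many other standard repulsions share.

Write $|L|$, $L^*$ and $\lambda_1(L)$ for the covolume, the dual and the minimal length of a lattice $L\subset\R^3$. Isometric lattices are identified, and $|L|=1$ unless a density is specified. The FCC and BCC lattices are
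\[
 \F=2^{-1/3}\{m\in\Z^3:m_1+m_2+m_3\in2\Z\},\qquad \B=\F^*.
\]
For $t>0$ put
\[
 \Theta(t,L)=\sum_{v\in L}e^{-\pi t|v|^2},\qquad D(t)=\Theta(t,\B)-\Theta(t,\F).
\]

A \emph{unimodal weight} is a function $w:(0,\infty)\to[0,\infty)$, not almost everywhere zero, which is nondecreasing for $t\le t_w$ and nonincreasing for $t\ge t_w$, for some $t_w\in[0,\infty]$. We also require $\int_1^\infty e^{-\epsilon t}(w(t)+w(1/t))\,dt<\infty$ for all $\epsilon>0$. Its potential and energy per particle are
\begin{equation}\label{eq:f}
 f(r)=\int_0^\infty e^{-\pi tr^2}w(t)\,t^{-1/4}\,dt,\qquad
 E_f(L)=\frac12\sum_{v\in L\setminus\{0\}}f(|v|).
\end{equation}
With $d\nu_\pm=w(t^{\pm1})\,t^{-1/4}dt$ on $[1,\infty)$, define the Ewald functional
\begin{equation}\label{eq:P}
 P_w(L)=\int_1^\infty(\Theta(t,L)-1)\,d\nu_++\int_1^\infty(\Theta(t,L^*)-1)\,d\nu_-.
\end{equation}
By the Poisson formula $\Theta(t,L)=t^{-3/2}\Theta(1/t,L^*)$, the difference $2E_f(L)-P_w(L)$ is independent of $L$ whenever $E_f$ converges. When $E_f$ diverges, $P_w$ is the usual renormalized energy up to normalization, and we minimize it instead. The potential $f(\varrho^{-1/3}r)$ has weight proportional to $w_\varrho(t)=w(\varrho^{2/3}t)$. Thus the minimizers at density $\varrho$ are the lattices $\varrho^{-1/3}L$ with $L$ minimizing $P_{w_\varrho}$.

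\begin{theorem}[Minima of unimodal lattice energies]\label{thm:main}
Let $w$ be a unimodal weight. At every density the minimum among lattices is attained, and every minimizer is BCC or FCC. More precisely, with monotonicity understood up to null sets, the following hold.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $w$ is not monotone, then
\begin{equation}\label{eq:root}
 \Delta(\varrho):=\int_0^\infty D(t)\,w(\varrho^{2/3}t)\,t^{-1/4}\,dt
\end{equation}
has exactly one zero $\varrho_*\in(0,\infty)$, and
\[
 \argmin_{|L|=1}P_{w_\varrho}(L)=
 \begin{cases}
 \{\F\},&0<\varrho<\varrho_*,\\
 \{\B,\F\},&\varrho=\varrho_*,\\
 \{\B\},&\varrho>\varrho_*.
 \end{cases}
\]
\item If $w$ is nondecreasing and not constant, FCC is the only minimizer at every density. If $w$ is nonincreasing and not constant, BCC is the only minimizer at every density.
\item If $w$ is constant, both BCC and FCC minimize at every density.
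\end{enumerate}
\end{theorem}

\begin{corollary}[Screened Riesz minimizers]\label{cor:riesz}
Let $v_{s,\kappa}(r)=e^{-\kappa r}/r^s$, where $s\ge0$ and $\kappa>0$. There is a strictly decreasing function $\kappa_*:[0,3/2)\to(0,\infty)$ such that
\[
 \argmin_{|L|=1}E_{v_{s,\kappa}}(L)=
 \begin{cases}
 \{\B\},&s<3/2\text{ and }\kappa<\kappa_*(s),\\
 \{\B,\F\},&s<3/2\text{ and }\kappa=\kappa_*(s),\\
 \{\F\},&\text{otherwise}.
 \end{cases}
\]
\end{corollary}

The line $s=1$ is the classification in \cite[Theorem~1.1]{LWY}, where the value $\kappa_*(1)=1.7179\ldots$ is computed. Theorem~\ref{thm:main} also covers the Mat\'ern kernels $r^\gamma K_\gamma(r)$, with $w\propto t^{-\gamma-3/4}e^{-1/(4\pi t)}$, and the inverse multiquadrics $(1+r^2)^{-\gamma}$, $\gamma>0$, with $w\propto t^{\gamma-3/4}e^{-\pi t}$.

Earlier global results in dimension three concern particular potentials. Sarnak--Str\"ombergsson~\cite{SS} treated the height of flat tori and conjectured the answer for the theta and Epstein functions. Luo and Wei settled the theta function.

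\begin{thmA}[{\cite[Theorem~1.1]{LWT}}]
If $|L|=1$ and $t>1$, then $\Theta(t,L)\ge\Theta(t,\F)$, with equality only for $L=\F$. In particular, $D(t)>0$ for $t>1$.
\end{thmA}

This handles weights supported on one side of $t=1$. Weights that charge both sides have required a new five-dimensional computer search for each family. The potential $r^{-s}$ was treated in \cite{LWT} for $s>3$, by Muratov--Novaga~\cite{MN} for $s=1$, and by Qiu, Cheng, Hao and Liu~\cite{QCHL} for $0<s<3$. Perturbative results for $v_{s,\kappa}$ near $(s,\kappa)=(1,0)$ appear in~\cite{LW3}, and local results for general potentials in~\cite{Bet}. Since $r^{-s}$ has weight proportional to $t^{s/2-3/4}$, the Riesz theorems are instances of parts (2) and (3).

Theorem~A is the only computer-assisted result that we use. It reduces Theorem~\ref{thm:main} to \emph{balanced} weights, for which BCC and FCC have equal energy. A balanced unimodal weight cannot place much mass far from $t=1$, and this allows us to symmetrize a minimizer step by step. We first slide lattice layers to a half-period position, which makes the minimizer orthorhombic. A volume-preserving flow then makes it tetragonal. On the remaining Bain path the energy has a positive fourth derivative, so its two critical endpoints are its only minima.

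Layer decompositions of theta functions go back to Montgomery~\cite{Mon} and B\'etermin--Petrache~\cite{BP}. Luo and Wei~\cite{LW3} used a half-period condition to produce mirror symmetries of the Coulomb minimizer; Section~\ref{sec:slide} proves such a condition for all balanced weights. The lattices on the Bain path are the cuboidal lattices of~\cite{CSiso}. The uniqueness of the transition adapts Ibragimov's principle~\cite{Ibr} that log-concave kernels preserve unimodality.

Section~\ref{sec:balanced} introduces balanced weights, and Section~\ref{sec:reduction} finds a suitable lattice plane. Sections~\ref{sec:slide} and~\ref{sec:global} contain the symmetrization. Section~\ref{sec:transition} proves the main results. Section~\ref{sec:scope} extends them to twinned stackings and shows that they extend neither to all completely monotone potentials nor to all periodic configurations. Appendix~\ref{app} collects scalar estimates. All decimal bounds can be checked with a pocket calculator. Throughout,
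\[
 \tau=\pi t,\qquad T=\frac85,\qquad \beta=\pi\lambda_1(\B)^2=3\pi2^{-4/3}=3.7402\ldots.
\]

\section{Balanced weights and duality}\label{sec:balanced}

A unimodal weight is \emph{balanced} if $P_w(\B)=P_w(\F)$, that is, if $\int D\,d\nu_+=\int D\,d\nu_-$. The following case of Theorem~\ref{thm:main} is proved at the end of Section~\ref{sec:global}.

\begin{theorem}\label{thm:balanced}
If $w$ is balanced, the minimizers of $P_w$ are exactly $\B$ and $\F$.
\end{theorem}

Call a lattice \emph{optimal} if it minimizes $P_w$ for some balanced $w$. Replacing $w(t)$ by $w(1/t)$ exchanges $L$ and $L^*$ in \eqref{eq:P}, so the dual of an optimal lattice is optimal. We shall test all balanced weights at once by means of
\[
 I(\phi)=\int_0^\infty\phi(x)(1+3.6x)e^{-\beta x}\,dx,\qquad I(1)<0.53.
\]

\begin{proposition}[Positivity test]\label{prop:test}
Let $G$ be continuous and exponentially decaying on $[1,\infty)$, and positive on $[1,T)$. Suppose that, for a nondecreasing function $\phi\ge0$,
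\[
 G(T+x)\ge-\phi(x)e^{-\beta x}\quad(x\ge0),\qquad \int_1^TG\,dt\ge I(\phi).
\]
Then $\int G\,d\nu_+>0$ and $\int G\,d\nu_->0$ for every balanced weight.
\end{proposition}

\begin{proof}
By symmetry it suffices to consider $\nu_+$. Balance makes both measures nonzero, so $w>0$ near $1$. One of the functions $w(t^{\pm1})$ is nonincreasing on $[1,\infty)$. Balance therefore gives
\begin{equation}\label{eq:mass}
 \int_1^\infty D\,d\nu_+\le w(1)\int_1^\infty D\,t^{-1/4}dt.
\end{equation}
Put $\omega=\min\{w(1),w(T)\}$, so that $w\ge\omega$ on $[1,T]$. We claim that
\begin{equation}\label{eq:tails}
 \int_y^\infty D\,d\nu_+\le\omega\int_y^\infty D\,t^{-1/4}dt\qquad(y\ge T).
\end{equation}
This is clear if $w\le\omega$ on $[y,\infty)$. Otherwise unimodality forces $\omega=w(1)$ and $w\ge\omega$ on $[1,y]$, and we subtract the integral over $[1,y]$ from \eqref{eq:mass}.

Write $D=e^{-\beta t}z(t)$. Lemma~\ref{lem:z} gives $z(T)\le z(T+x)\le(1+3.6x)z(T)$. Since $\phi$ is nondecreasing, \eqref{eq:tails} implies
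\[
 \int_T^\infty\phi(t-T)e^{-\beta(t-T)}d\nu_+
 \le\frac{e^{\beta T}}{z(T)}\int_T^\infty\phi(t-T)D\,d\nu_+
 \le\omega T^{-1/4}I(\phi).
\]
On the other hand, $\int_1^TG\,d\nu_+>\omega T^{-1/4}\int_1^TG\,dt$, also when $\omega=0$.
\end{proof}

\section{An elementary reduction}\label{sec:reduction}

A \emph{plane} of a lattice is a primitive sublattice $\Lambda$ of rank two. Given a basis $u_1,u_2$ of $\Lambda$, choose its order and signs so that
\[
 q_1=|u_1|^2\le q_2=|u_2|^2,\qquad p=-u_1\cdot u_2\ge0,
\]
and put $A=q_1q_2-p^2$. We call the plane \emph{admissible} in this basis if $q_1\ge1$, $A\ge1$, and one of the following holds:
\[
 \text{(a)}\quad p\le0.21,\ \ q_1+q_2+p\le3;\qquad\qquad
 \text{(b)}\quad p=0,\ \ q_2\le2,\ \ A\le2.3.
\]

\begin{proposition}\label{prop:reduction}
For balanced $w$, the functional $P_w$ attains its minimum. If $L$ is optimal, then $\lambda_1(L)>1$ and $\lambda_1(L^*)>1$, and one of $L,L^*$ has an admissible plane of type \textup{(a)}.
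\end{proposition}

The number $A$ is the squared length of a dual vector. Hence the conditions $q_1\ge1$ and $A\ge1$ hold for every plane of an optimal lattice.

We need two preliminaries. First, for $y>0$ put
\[
 \vartheta_y(\alpha)=\sum_{n\in\Z}e^{-y(n+\alpha)^2}
 =\sqrt{\pi/y}\sum_{j\in\Z}\sigma^{j^2}e^{2\pi ij\alpha},\qquad\sigma=e^{-\pi^2/y}.
\]
By Jacobi's triple product, $\vartheta_y$ is a product of positive increasing affine functions of $\cos2\pi\alpha$. It is therefore increasing and strictly convex in $\cos2\pi\alpha$.

Second, every three-dimensional lattice has an \emph{obtuse superbase}~\cite{CS}. This consists of generators $v_0,\ldots,v_3$ with sum zero whose Selling parameters $p_{ij}=-v_i\cdot v_j$, $i\ne j$, are nonnegative. Define dual vectors by $k_{ij}\cdot v_l=\delta_{il}-\delta_{jl}$. Then
\begin{equation}\label{eq:selling}
 |v|^2=\sum_{i<j}p_{ij}(k_{ij}\cdot v)^2\qquad(v\in\R^3).
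\end{equation}

\begin{lemma}\label{lem:selling}
If $|L|=1$, then $L$ or $L^*$ has an obtuse superbase with a Selling parameter at most $0.21$.
\end{lemma}

\begin{proof}
Let $\{i,j,l,m\}=\{0,1,2,3\}$. Then $k_{ij}=\pm v_l\times v_m$, and Lagrange's identity gives
\[
 k_{ij}\cdot k_{lm}=p_{il}p_{jm}-p_{im}p_{jl},\qquad
 k_{ij}\cdot k_{il}=p_{jl}|v_m|^2+p_{jm}p_{lm}\ge0.
\]
Let $x_1,x_2,x_3$ be the square roots of $p_{01}p_{23}$, $p_{02}p_{13}$, $p_{03}p_{12}$, labelled so that $x_2$ is the smallest. Then $k_{01},k_{12},k_{23},k_{30}$ is an obtuse superbase of $L^*$ whose parameters include $x_1^2-x_2^2$ and $x_3^2-x_2^2$; compare \cite[Section~10]{CR}.

By the matrix-tree theorem, $|L|^2$ is the sum, over the spanning trees of $K_4$, of the products of the $p_{ij}$. Apply the arithmetic--geometric mean inequality to the four stars, and to the two opposite choices for the middle edge of a path. This gives
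\[
 1\ge4x_1x_2x_3+2\sum_{i\ne j}x_i^2x_j=2(x_1+x_2)(x_2+x_3)(x_3+x_1).
\]
If all parameters of both superbases exceeded $0.21$, then $x_2>0.21$ and $x_1,x_3>1/2$. The right side would exceed $2(0.71)^2>1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Suppose $q=\lambda_1(L)^2\le1$, and decompose $L$ into lines parallel to a shortest vector. The lines are indexed by a planar lattice of covolume $q^{-1/2}$, and the Gaussian sum along each is at least $\vartheta_{\tau q}(1/2)\ge2e^{-\tau q/4}$. By Montgomery's theorem~\cite{Mon}, the hexagonal lattice minimizes every planar theta function at fixed covolume. Together with Lemma~\ref{lem:cusp}, this yields
\[
 \Theta(t,L)-1\ge2e^{-\tau q}+12e^{-\tau(q/4+2/\sqrt{3q})}>\Theta(t,\B)-1\qquad(t\ge1).
\]
Theorem~A gives $\Theta(t,L^*)\ge\Theta(t,\B^*)$ for $t\ge1$, so $P_w(L)>P_w(\B)$. Continuity and Mahler's compactness theorem now give a minimizer. The bounds on $\lambda_1$ follow, using duality for $L^*$.

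Let $L$ be optimal. Replacing it by $L^*$ if necessary, we may assume that its smallest Selling parameter is $p=p_{01}\le0.21$. Put
$m=|v_0+v_1|^2=p_{02}+p_{03}+p_{12}+p_{13}$.
The vectors $k_{01},k_{23}$ are independent and lie in $L^*\cap(v_0+v_1)^\perp$, which has covolume $\sqrt m$. Taking the trace in \eqref{eq:selling} and using $|k_{ij}|>1$, we find
\[
 3\ge m+p\bigl(|k_{01}|^2+|k_{23}|^2\bigr)\ge m+2p\sqrt m.
\]
Hence $m+3p\le3$ if $m\ge9/4$; for $m<9/4$ the same bound is immediate. Since $|v_0|^2+|v_1|^2+p=m+3p$, the plane $\Z v_0+\Z v_1$ has type (a).
\end{proof}

\section{The comparison of shifted layers}\label{sec:slide}

Fix an admissible plane $\Lambda$. Put $u_0=(u_1+u_2)/2$, and let $n$ be a normal vector with $|n|^2=1/A$. The unit-covolume lattices having $\Lambda$ as a plane are
\[
 N_u=\Lambda+\Z(u_0+u+n),\qquad u=\alpha_1u_1+\alpha_2u_2.
\]

\begin{theorem}\label{thm:slide}
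If $w$ is balanced and $u\notin\Lambda$, then $P_w(N_u)>P_w(N_0)$. Consequently, if $\Lambda+\Z v$ is optimal, the orthogonal projection of $v$ to $\R\Lambda$ lies in $u_0+\Lambda$.
\end{theorem}

We apply Proposition~\ref{prop:test} to each of the functions
\[
 G^*(t)=\Theta(t,N_u^*)-\Theta(t,N_0^*),\qquad G(t)=\Theta(t,N_u)-\Theta(t,N_0).
\]
Let $e_1,e_2$ be the basis of the planar dual $\Lambda^*$ dual to $u_1,u_2$. Put
\[
 g=(g_1,g_2,g_3)=(|e_1|^2,|e_2|^2,2e_1\cdot e_2)=(q_2,q_1,2p)/A.
\]
Admissibility gives $q_2+p\le2$, and then
\begin{equation}\label{eq:ranges}
 \begin{gathered}
 0.955\,q_1q_2\le A\le2.3,\qquad \tfrac12\le g_2\le g_1\le2g_2,\\
 \pi g_1\ge\frac\pi{\sqrt A}\ge2,\qquad g_2-g_3\ge\frac{1-2p}{2-p}\ge0.32.
 \end{gathered}
\end{equation}
Call $x=m_1e_1+m_2e_2$ even or odd according to the parity of $m_1+m_2$. Put $s_i=\sin\pi\alpha_i$, $S=s_1^2+s_2^2>0$, $J_i=e^{-\tau g_i}$, and
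\begin{equation}\label{eq:UV}
 U(t)=J_1s_1^2+J_2s_2^2,\qquad V(t)=\frac12\sum_{x\text{ even}}e^{-\tau|x|^2}\sin^2(\pi x\cdot u).
\end{equation}

\begin{lemma}\label{lem:basic}
For $t>0$ and $y=\tau A$, we have $G^*(t)\ge2(c_-U-c_+V)$, where the numbers $c_\pm=c_\pm(y)>0$ satisfy
\begin{align}
 c_-&\ge\pi^{-2}y(y-2)e^{-y/4},& c_+&\le\pi^{-2}y&&(y\ge2),\label{eq:clarge}\\
 c_-&\ge c_0(1-4\sigma^3),& c_+&\le c_0(1+4.01\sigma^3)&&(y\le2.3\pi).\label{eq:csmall}
\end{align}
Here $\sigma=e^{-\pi^2/y}$ and $c_0=4\sigma\sqrt{\pi/y}$.
\end{lemma}

\begin{proof}
Summing along lines parallel to $n$ gives
\[
 \Theta(t,N_u^*)=\sum_{x\in\Lambda^*}e^{-\tau|x|^2}\vartheta_y\bigl(x\cdot(u_0+u)\bigr).
\]
Put $c_-=\vartheta_y''(1/2)/(2\pi^2)$ and $c_+=-\vartheta_y''(0)/(2\pi^2)$. The tangent lines at $\cos2\pi\alpha=\mp1$ give
\[
 \vartheta_y(\tfrac12+\alpha)-\vartheta_y(\tfrac12)\ge c_-\sin^2\pi\alpha,\qquad
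 \vartheta_y(\alpha)-\vartheta_y(0)\ge-c_+\sin^2\pi\alpha.
\]
Use the first bound for odd $x$, keeping only $\pm e_1,\pm e_2$, and the second for even $x$. The two series for $\vartheta_y$ give \eqref{eq:clarge} and \eqref{eq:csmall}.
\end{proof}

\begin{lemma}\label{lem:Gstar}
The function $G^*$ satisfies the hypotheses of Proposition~\ref{prop:test}.
\end{lemma}

\begin{proof}
By \eqref{eq:ranges}, every even $x\ne0$ has $|x|^2\ge g_1+0.32$. Lemma~\ref{lem:rho} gives $V(1)\le0.53\,U(1)$. Hence, for $t\ge1$,
\[
 G^*(t)\ge2U(1)e^{-\pi g_1(t-1)}\bigl(c_--0.53e^{-(t-1)}c_+\bigr).
\]
We have $c_-/c_+\ge r(t):=(2.3\pi t-2)e^{-2.3\pi t/4}$. Indeed, \eqref{eq:csmall} gives $c_-/c_+>0.87>r(t)$ if $y\le2.3\pi$, and otherwise \eqref{eq:clarge} applies. The log-concave function $e^{t-1}r(t)$ exceeds $0.85$ at $t=1$ and $t=T$, and exceeds $0.6$ at $t=3$. Thus $G^*>0$ on $[1,3]$.

Put $K=2U(1)e^{-0.6\pi g_1}A/\pi$. On $[1,T]$, \eqref{eq:clarge} gives $c_-\ge A/(2\pi)$. Therefore
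\[
 \int_1^TG^*dt\ge0.3\Bigl(1-\frac{0.53}{0.85}\Bigr)K>0.11K.
\]
For $t=T+x\ge3$ we have $G^*\ge-0.3K(T+x)e^{-3x}$. Take
$\phi(x)=0.3K(T+x)e^{(\beta-3)x}\mathbf 1_{\{x\ge1.4\}}$, for which $I(\phi)<0.04K$.
\end{proof}

\begin{lemma}\label{lem:G}
The function $G$ satisfies the hypotheses of Proposition~\ref{prop:test}.
\end{lemma}

\begin{proof}
\emph{The range $1\le t\le T$.} We use $G(t)=t^{-3/2}G^*(1/t)$. Lemmas~\ref{lem:basic} and~\ref{lem:rho} give
\[
 G(t)\ge\frac{8S}{t\sqrt A}\,e^{-\pi t/A-\pi g_1/t}
 \bigl(1-\rho(\pi/t)-8e^{-3\pi t/2.3}\bigr).
\]
The bracket is concave in $1/t$, exceeds $0.33$ at $t=1$, and is positive at $t=T$. It is therefore at least $0.55(T-t)/t$, and $G>0$ on $[1,T)$. For the probability density $(T-t)/0.18$ on $[1,T]$, the mean of $t$ is $1.2$ and the mean of $1/t$ is below $0.845$. Jensen's inequality gives
\begin{equation}\label{eq:gain}
 \int_1^TG\,dt\ge C_0:=0.55\,SA^{-1/2}\exp(-1.2\pi/A-0.845\pi g_1).
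\end{equation}

\emph{The range $t=T+x$, $x\ge0$.} Choose $u$ shortest in its class modulo $\Lambda$, and put $X=\tau|u|^2$. Comparison with the representative having $|\alpha_i|\le1/2$ gives $X\le2\tau(\alpha_1^2+\alpha_2^2)$. Since $e^{-\pi^2\alpha_i^2}\ge\cos^2\pi\alpha_i$ and $2t/\pi\ge1$, it follows that
\begin{equation}\label{eq:xi}
 \xi:=1-e^{-X}\le2tS/\pi.
\end{equation}
Each coset $ju_0+\Lambda$ is symmetric about the origin, so
\[
 \Theta(t,N_u)=\sum_{j\in\Z}e^{-\tau j^2/A}e^{-j^2X}\sum_{v\in ju_0+\Lambda}e^{-\tau|v|^2}\cosh(2j\tau\,v\cdot u).
\]
Thus a term in layer $j$ loses at most the fraction $j^2\xi$ of its value at $u=0$. The Gram matrix of $u_1,u_2$ dominates $\operatorname{diag}(q_1-p,q_2-p)$, and $q_i-p\ge0.79q_i$. Hence each inner sum at $u=0$ is at most $\vartheta_{0.79\tau}(0)^2<1.08$. The layers with $|j|\ge2$ therefore lose at most
\begin{equation}\label{eq:far}
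 8.7\,\xi e^{-4\tau/A}\le C_2e^{-\beta x},\qquad C_2=9Se^{-6.4\pi/A}.
\end{equation}

In the layers $j=\pm1$, the four vectors $(\pm u_1\pm u_2)/2$ contribute
\[
 Z=4e^{-\tau(q_1+q_2)/4}\cosh(\tau p/2)
\]
to the inner sum at $u=0$. By the same Gram bound, the other vectors contribute less than $0.002Z$. Put $\mu=e^{\tau p}$, $Y_i=\tau q_i$ and $x_i=\tau u_i\cdot u$. Then $Y_i\ge5$, $|x_i|\le Y_i/2$, and
$X=(q_2x_1^2+q_1x_2^2+2px_1x_2)/(\tau A)$. We claim that
\begin{equation}\label{eq:four}
 \mu\cosh(x_1+x_2)+\cosh(x_1-x_2)-(\mu+1)\ge\min\{\mu+1,\tfrac34\tau\}(e^X-1).
\end{equation}
If $x_1x_2\ge0$, the left side is at least $(\mu+1)(\cosh x_1\cosh x_2-1)$, and $X\le\sum x_i^2/(0.79Y_i)$. The first inequality of Lemma~\ref{lem:cosh} then proves the claim. If $x_1x_2<0$, the left side is at least $2(\cosh x_1\cosh x_2-1)$, and $X\le\sum x_i^2/(0.955Y_i)$. In this case use the second inequality of that lemma, together with
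\[
 (1+\gamma a)(1+\gamma b)\ge1+\gamma(a+b+ab)\qquad(a,b\ge0,\ \gamma=3\tau/8\ge1).
\]

By \eqref{eq:four}, the four vectors lose at most $\xi Z(1-\chi)_+$, where $\chi=\frac34\tau/(1+e^{0.21\tau})$. The function $\chi$ is log-concave in $t$, exceeds $0.972$ at $t=1.6$ and $t=2.3$, and has logarithmic derivative above $-0.66$. So $(1-\chi)_+\le0.028+0.66(x-0.7)_+$. Moreover, $e^{-\tau/A}Z$ decays in $t$ at a rate of at least $\pi(1/A+\sqrt A/2-p/2)>3.4$. Together with \eqref{eq:xi} and \eqref{eq:far}, this gives $G(T+x)\ge-\phi(x)e^{-\beta x}$, where
\begin{gather*}
 \phi(x)=C_1(1+x/T)\bigl(0.03+0.66(x-0.7)_+\bigr)e^{(\beta-3.4)x}+C_2,\\
 C_1=9.32\,S\exp\bigl(-1.6\pi/A-0.4\pi(q_1+q_2)\bigr).
\end{gather*}
Integration yields $I(\phi)\le0.08\,C_1+0.53\,C_2$.

\emph{Comparison.} By \eqref{eq:ranges}, $0.845\pi g_1\le2.78/q_1$, and also $q_2\ge A/q_1$. The function $2.78/q_1-0.4\pi(q_1+A/q_1)$ decreases for $q_1\ge1$. Hence
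\[
 \frac{C_1}{C_0}\le\frac{9.32}{0.55}\,e^{2.78-0.4\pi}\sqrt A\,e^{-0.4\pi(A+1/A)}<6.7,
\]
where the last step uses $A+1/A\ge2+(\log A)^2$. Since $g_1\le2/A$ and $A\le2.3$,
\[
 \frac{C_2}{C_0}\le\frac9{0.55}\sqrt A\,e^{-3.51\pi/A}<0.21.
\]
Thus $I(\phi)<0.65\,C_0$, and \eqref{eq:gain} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slide}]
We have $P_w(N_u)-P_w(N_0)=\int G\,d\nu_++\int G^*d\nu_-$. Both terms are positive by the last two lemmas and Proposition~\ref{prop:test}.
\end{proof}

\section{Global comparison}\label{sec:global}

We now reduce the five shape parameters to two, then to one, and then to the cubic lattices. For $d_1d_2d_3=4$, let $M(d_1,d_2,d_3)$ be the body-centred orthorhombic lattice generated by orthogonal vectors $a_i$ with $|a_i|^2=d_i$ and by $(a_1+a_2+a_3)/2$.

\begin{lemma}[Orthorhombic symmetry]\label{lem:ortho}
If $L$ is optimal, then $L$ or $L^*$ equals $M(d_1,d_2,d_3)$ with $1<d_1\le d_2\le d_3<2.5$.
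\end{lemma}

\begin{proof}
By Proposition~\ref{prop:reduction} and Theorem~\ref{thm:slide}, one of $L,L^*$ is $N=N_0$ for a plane of type (a). In particular $A\le9/4$. With $k=An$, the dual $N^*$ is generated by $k$, $e_1+k/2$ and $e_2+k/2$. Put
\[
 m=|u_1+u_2|^2=q_1+q_2-2p,\qquad\delta=m/4-1/A.
\]
We have $m\le3$, and $(q_1-1)(q_2-1)\ge0$ gives $m\le A+1$. In each of three cases we find a second admissible plane.

\emph{Case $|\delta|\le0.21$.} The plane of $N$ with basis $u_0\pm n$ has both squared lengths equal to $m/4+1/A$ and inner product $\delta$. It has type (a) if $m/2+2/A+|\delta|\le3$. For $\delta\ge0$, this quantity is $3m/4+1/A\le11/4$. For $\delta<0$, it equals $m+3|\delta|$ and is less than $4/A$. The first expression suffices if $m\le2.37$, and the second if $m>2.37$, since then $A>1.37$. The projection of $u_1$ to this plane is $\frac{q_1-p}m(u_1+u_2)$. Theorem~\ref{thm:slide} forces $(q_1-p)/m=1/2$, that is, $q_1=q_2$.

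\emph{Case $\delta<-0.21$.} The plane of $N^*$ with basis $k,\ e_1-e_2$ is rectangular, with squared lengths $A$ and $m/A\le2$. Their product satisfies $m\le\min\{A+1,4/A-0.84\}\le2.3$. Since $m/A>1$, we also have $A<m<4/A$, so $A<2$. The plane thus has type (b). The projection of $e_1+k/2$ is $\frac{q_2-p}m(e_1-e_2)+k/2$, and Theorem~\ref{thm:slide} again gives $q_1=q_2$.

\emph{Case $\delta>0.21$.} Now $m>4/A+0.84>2.6$, so $A>1.6$. The plane of $N^*$ with basis $e_2\pm k/2$ has both squared lengths equal to $g_2+A/4$ and inner product $\delta^*=g_2-A/4\ge-1/16$. We have $mg_2\le2q_1(q_2-p)/A\le2$. If $\delta^*>0.21$, then
\[
 8\ge4mg_2>(4/A+0.84)(A+0.84)\ge2.84^2,
\]
which is false. So $|\delta^*|\le0.21$, and $g_2<0.77$ shows that the plane has type (a). The projection of $e_1-e_2$ is $(p/q_1-1)e_2$. By Theorem~\ref{thm:slide} it is an odd multiple of $e_2$, so $p=0$.

In the last case $N=M(q_1,q_2,4/A)$. In the first two cases
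\[
 N^*=M\Bigl(\frac2{q_1+p},\frac2{q_1-p},A\Bigr),\qquad q_1-p\ge\sqrt{1+p^2}-p>0.81.
\]
All entries are below $2.5$, and they exceed $1$ by Proposition~\ref{prop:reduction}.
\end{proof}

\begin{lemma}[Tetragonal symmetry]\label{lem:tetra}
If $M=M(d_1,d_2,d_3)$ is optimal and $1<d_1\le d_2\le d_3<2.5$, then $d_1=d_2$.
\end{lemma}

\begin{proof}
We have $d_3<4/\sqrt{d_3}\le d_1+d_2<1+4/d_3$. The plane with basis $(a_3\pm(a_1+a_2))/2$ has $p=(d_1+d_2-d_3)/4$ and $q_1+q_2+p=d_3+3p$. If $p\le0.21$, it has type (a): this is clear for $d_3\le2.3$, and otherwise $3p<0.33$. Theorem~\ref{thm:slide}, applied to $v=a_1$, then gives $d_1=d_2$.

Suppose therefore that $d_1<d_2$ and $d_1+d_2-d_3>0.84$. Then $d_3<2.09$. Consider the flow
\[
 \dot d_1=d_1(d_3-d_2),\qquad\dot d_2=d_2(d_1-d_3),\qquad\dot d_3=d_3(d_2-d_1).
\]
It preserves $d_1d_2d_3$ and $\Sigma=d_1+d_2+d_3\ge4.76$. For small positive times we have $d_1<d_2<d_3$, and the strict inequalities above persist. We show that, for every $t\ge1$, $\Theta(t,M)$ does not increase and $\Theta(t,M^*)$ strictly decreases. This contradicts optimality. Note that $\sum_{\rm cyc}(d_3-d_2)\psi(d_1)$ is a positive multiple of the second divided difference of $\psi$.

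\emph{The direct sum.} We have $\Theta(t,M)=\prod_i\vartheta_{\tau d_i}(0)+\prod_i\vartheta_{\tau d_i}(\frac12)$. The triple product gives
\begin{equation}\label{eq:lambert}
 \log\vartheta_y(0)=\sum_{k\text{ odd}}\frac2{k(e^{ky}+1)},\qquad
 \log\vartheta_y(\tfrac12)=\log2-\frac y4+\sum_{k\ge1}\frac1{k(e^{2ky}+1)}.
\end{equation}
Since $v/\cosh^2(v/2)$ is convex for $v\ge\pi$, the operator $y\partial_y$ maps both functions to concave functions on $[\pi,\infty)$. Hence neither product increases.

\emph{The dual sum.} Put $X_i=\tau/d_i$ and $Y=X_1+X_2+X_3$. Then $X_i\ge X_*:=\tau/2.09>1.5$. Also $1.88\tau\le Y\le2.03\tau$, the upper bound coming from $1/d_1+1/d_2\le1+d_3/4$. Changing variables in the divided difference and using the Hermite--Genocchi formula, we obtain
\[
 \sum_{\rm cyc}(d_3-d_2)\psi(X_1)=\Gamma\,\bigl\langle(X\psi)''\bigr\rangle.
\]
Here $\Gamma>0$ does not depend on $\psi$, and $\langle\cdot\rangle$ is a probability average on $[X_3,X_1]$ with mean $Y/3$. In particular, $\sum\varphi(X_i)$ has derivative $\Gamma\langle\mathcal L\varphi\rangle$, where $\mathcal L\varphi=-(X^2\varphi')''$.

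Put $E(X)=\vartheta_{4X}(0)$, $O(X)=\frac12e^X\vartheta_{4X}(\frac12)$ and $\eta=e^X(E/O-1)$. Sorting integer triples with even sum by parity gives
\[
 \Theta(t,M^*)=\Pi+W(H_0+H_1),
\]
where
\[
 \Pi=\prod E(X_i),\quad W=\prod O(X_i),\quad H_0=4\sum e^{X_i-Y},\quad H_1=4e^{-Y}\sum\eta(X_i).
\]
The derivative of $Y-X_1$ is $\tau(d_3-d_2)d_1(\Sigma-2d_1)/4$. Therefore
\[
 \dot H_0=-\Gamma\tau^2\bigl\langle e^{X-Y}b(\tau/X)\bigr\rangle,\qquad
 b(d)=\Sigma-2d+\frac{4d^2}\tau\Bigl(1-\frac d\tau\Bigr).
\]
The function $b$ is decreasing. Evaluating it at $\max\{d_3,1.96\}$ gives $b\ge0.84+5.77/\tau\ge8.4/\tau$ on $[d_1,d_3]$. By Jensen's inequality,
\[
 -\dot H_0/\Gamma\ge8.4\tau e^{-2Y/3}\ge\mathcal M:=17.5X_*e^{-2.83X_*}.
\]

The rest of the derivative of $\Theta(t,M^*)$, divided by $\Gamma$, is
\begin{equation}\label{eq:rest}
 \Pi\langle\mathcal L\log E\rangle+W(H_0+H_1)\langle\mathcal L\log O\rangle
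 +4We^{-Y}\Bigl(2\sum\eta(X_i)+\langle\mathcal L\eta\rangle\Bigr).
\end{equation}
Expand in powers of $\zeta=e^{-4X}$. By \eqref{eq:lambert}, both $\log E-2\zeta$ and $\log O$ start at $\zeta^2$ and have $n$th coefficient at most $n$ in modulus. The series $E/O$ is majorized by $(1+\zeta)^2/(1-2\zeta^2)$, so its $n$th coefficient is at most $2^n$ in modulus. For $aX\ge4$,
\[
 0\le\mathcal Le^{-aX}=a(a^2X^2-4aX+2)e^{-aX}\le a^3X^2e^{-aX}.
\]
The function $2\mathcal Le^{-4X}$ decreases for $X\ge1.5$, so for $X\ge X_*$ it is at most
\[
 \frac{16}{17.5}\Bigl(8X_*-\frac{22}3\Bigr)e^{-1.17X_*}\mathcal M<0.788\,\mathcal M.
\]
The bounds for all other terms of \eqref{eq:rest}, divided by $\mathcal M$, decrease in $X_*$ and may be evaluated at $X_*=1.5$. We have $1\le W<1.001$, $\Pi<1.015$, $H_0+H_1<0.61$ and
$\sum_{n\ge2}n(4n)^3X_*^2e^{-4nX_*}<0.039\,\mathcal M$.
The three terms of \eqref{eq:rest} are thus at most $0.84\,\mathcal M$, $0.03\,\mathcal M$ and $0.05\,\mathcal M$. Their sum is less than $\mathcal M$, so $\Theta(t,M^*)$ strictly decreases.
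\end{proof}

It remains to study the Bain path
\[
 L_\epsilon=M\bigl(2^{2/3}e^{-\epsilon},2^{2/3}e^{-\epsilon},2^{2/3}e^{2\epsilon}\bigr),\qquad
 0\le\epsilon\le\epsilon_0=\tfrac13\log2.
\]
It satisfies $L_0=\B$, $L_{\epsilon_0}=\F$ and $L_\epsilon^*=L_{\epsilon_0-\epsilon}$.

\begin{lemma}[Fourth variation on the Bain path]\label{lem:quartic}
If $w$ is balanced, then $\partial_\epsilon^4P_w(L_\epsilon)>0$ for $0\le\epsilon\le\epsilon_0$.
\end{lemma}

\begin{proof}
Since the path is closed under duality, it suffices to apply Proposition~\ref{prop:test} to $G(t)=\partial_\epsilon^4\Theta(t,L_\epsilon)$. For a lattice vector $v$ put $z=\tau|v|^2$ and $\delta=\partial_\epsilon z\in[-z,2z]$. Then $\partial_\epsilon^2z=2z+\delta$, and $\partial_\epsilon^4e^{-z}=Qe^{-z}$ with
\begin{align*}
 Q&=\delta^4-6\delta^3+(15-12z)\delta^2+(20z-5)\delta+12z^2-6z\\
 &=(\delta^2-6z-3\delta)^2+6\delta^2-16z\delta-24z^2-6z-5\delta.
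\end{align*}
We divide the nonzero vectors into three groups.

The eight vectors $(\pm a_1\pm a_2\pm a_3)/2$ have $\beta t\le z\le2^{1/3}\pi t<3.96t$ and $\eta:=\delta/z\in[0,1/2]$. For $3.74\le z\le7.4$, $Q$ is concave in $\eta$. At $\eta=0$ it equals $12z^2-6z$. At $\eta=1/2$ it equals $z^4/16-3.75z^3+25.75z^2-8.5z$, which is concave in $z$. The endpoint values show that $Q\ge120$ for $z\le6.34$ and $Q\ge0$ for $z\le7.4$. For $z\ge7.4$,
\[
 \partial_z(Q/z^2)\ge14.8\eta^4-6\eta^3-12\eta^2>-2.9
\]
at fixed $\eta$. Thus $Q\ge-2.9z^2(z-7.4)_+$ in all cases.

Vectors parallel or orthogonal to $a_3$ have $Q=16R(z)$ or $Q=R(z)$ respectively, where $R(z)=z^4-6z^3+7z^2-z$. We have $R>0$ for $z\ge4.5$. Only $\pm a_1,\pm a_2$ can have $z<4.5$, and only when $t<T$. For these four vectors, $z\ge2^{1/3}\pi t$ and $R\ge-21$.

All other vectors have $z\ge9.9t$, and the second formula for $Q$ gives $Q\ge-37z^2$. Write $v=\frac12\sum n_ia_i$ and $\ell=\sum n_i^2$. Those with $\ell<19$ form sets of $8$, $16$ and $16$ vectors with $|v|^2\ge3.17$, $3.77$ and $4.36$. For each $\ell\ge19$ there are fewer than $30\ell$ vectors, and they have $z\ge0.989\,\ell t$. Hence $\sum z^2e^{-z}<0.062e^{-7.9(t-1)}$ over this group.

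For $1\le t\le T$ we obtain
\[
 G(t)\ge876e^{-3.96t}-2.3e^{-7.9(t-1)}>0,\qquad\int_1^TG\,dt>3.5.
\]
For $t=T+x$ we may take
\[
 \phi(x)=23.2\,e^{-\beta T}(3.96t)^2(3.96t-7.4)_++0.021,
\]
and $I(\phi)<2.5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
A minimizer exists by Proposition~\ref{prop:reduction}. After passing to the dual lattice and the reflected weight if necessary, Lemmas~\ref{lem:ortho} and~\ref{lem:tetra} place it on the Bain path, since $2.5<2^{4/3}$. Put $F(\epsilon)=P_w(L_\epsilon)$. Balance gives $F(0)=F(\epsilon_0)$, and cubic symmetry gives $F'(0)=F'(\epsilon_0)=0$. By Hermite interpolation and Lemma~\ref{lem:quartic}, for $0<\epsilon<\epsilon_0$ there is $\epsilon'\in[0,\epsilon_0]$ with
\[
 F(\epsilon)-F(0)=\frac{F^{(4)}(\epsilon')}{24}\,\epsilon^2(\epsilon_0-\epsilon)^2>0.
\]
Every minimizer is therefore $\B$ or $\F$, and these two have the same energy.
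\end{proof}

\section{The transition and the main theorems}\label{sec:transition}

We first decide which cubic lattice has the lower energy. By Poisson summation, the function in \eqref{eq:root} is $\Delta(\varrho)=P_{w_\varrho}(\B)-P_{w_\varrho}(\F)$.

\begin{theorem}[Single crossing]\label{thm:cross}
If the unimodal weight $w$ is not monotone, there is $\varrho_*\in(0,\infty)$ such that $\Delta(\varrho)$ has the sign of $\varrho_*-\varrho$. If $w$ is constant, then $\Delta=0$. For the remaining weights, $\Delta>0$ if $w$ is nondecreasing and $\Delta<0$ if $w$ is nonincreasing.
\end{theorem}

\begin{proof}
Put $\mathcal D(u)=e^{3u/4}D(e^u)$, $W(u)=w(e^u)$ and $\sigma=-\frac23\log\varrho$. Then
$\Delta=\int_\R\mathcal D(u+\sigma)W(u)\,du$.
The function $\mathcal D$ is odd by Poisson summation and positive for $u>0$. This proves the assertions for monotone weights.

The function $\Xi(u)=\int_u^\infty\mathcal D$ is even and positive. We claim that the odd function $\mathcal D/\Xi=-(\log\Xi)'$ increases strictly from $-\infty$ to $\infty$. On $[0,\log1.3]$, $\mathcal D$ increases by Lemma~\ref{lem:z} and $\Xi$ decreases. For $u\ge\log1.3$, the same lemma shows that
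$\Xi(u)/\mathcal D(u)=\int_0^\infty\mathcal D(u+v)/\mathcal D(u)\,dv$
decreases strictly to zero. This proves the claim. Consequently, for $u<v$, the ratio $\Xi(u+\sigma)/\Xi(v+\sigma)$ increases strictly in $\sigma$ from $0$ to $\infty$.

Suppose that $w$ is not monotone, so that $u_w=\log t_w$ is finite. Write $dW=\mu_+-\mu_-$, with nonzero finite positive measures on $(-\infty,u_w]$ and $[u_w,\infty)$, at most one of which has an atom at $u_w$. Integration by parts gives
\[
 \frac\Delta{\Xi(u_w+\sigma)}=\int\frac{\Xi(u+\sigma)}{\Xi(u_w+\sigma)}\,d\mu_+-\int\frac{\Xi(u+\sigma)}{\Xi(u_w+\sigma)}\,d\mu_-.
\]
Both integrals are positive. The first is nondecreasing in $\sigma$ and the second is nonincreasing. At least one of them is strictly monotone with limits $0$ and $\infty$. Their ratio therefore increases strictly from $0$ to $\infty$, and $\Delta$ changes sign exactly once, as asserted.
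\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $w_\varrho$ is a unimodal weight. By Theorems~\ref{thm:balanced} and~\ref{thm:cross} and duality, it suffices to show that $\F$ is the unique minimizer of $P_w$ whenever $\int D\,d\nu_+>\int D\,d\nu_-$. Choose $t_0\in[1,\infty)$ with $\int_1^{t_0}D\,d\nu_+=\int D\,d\nu_-$. Then $\tilde w=w\mathbf 1_{(0,t_0]}$ is either a balanced unimodal weight or zero almost everywhere, and
\[
 P_w(L)=P_{\tilde w}(L)+\int_{t_0}^\infty(\Theta(t,L)-1)\,d\nu_+.
\]
The lattice $\F$ minimizes the first term by Theorem~\ref{thm:balanced}. Since $\nu_+((t_0,\infty))>0$, it is the unique minimizer of the second by Theorem~A.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:riesz}]
The potential $e^{-\kappa r}$ has weight $\frac\kappa{2\pi}t^{-5/4}e^{-\kappa^2/(4\pi t)}$, which is unimodal and not monotone. For $s'>s\ge0$,
\begin{equation}\label{eq:mix}
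 v_{s',\kappa}=\frac1{\Gamma(s'-s)}\int_0^\infty m^{s'-s-1}v_{s,\kappa+m}\,dm.
\end{equation}
Hence, for $s>0$ and $x=\kappa/\sqrt{2\pi t}$, the weight of $v_{s,\kappa}$ is a positive multiple of
\[
 x^{3/2-s}g(x),\qquad g(x)=\int_0^\infty m^{s-1}(x+m)e^{-(x+m)^2/2}\,dm.
\]
If $s\ge3/2$, then $g=(s-1)\int_0^\infty m^{s-2}e^{-(x+m)^2/2}dm$ decreases in $x$, so the weight increases in $t$.

Let $s<3/2$. Integration by parts gives $g''+xg'=(s-2)g$. Thus $y=-xg'/g$ satisfies
\[
 xy'=y+y^2-x^2(y+s-2).
\]
The right side is positive whenever $y=3/2-s$, so $y$ crosses this level at most once. The weight therefore has at most one critical point. As it tends to zero at both ends, it is unimodal and not monotone.

Finally, $v_{s,\kappa}$ at unit density is equivalent to $v_{s,1}$ at density $\kappa^{-3}$, and Theorem~\ref{thm:main} gives the classification. By \eqref{eq:mix}, FCC has strictly lower energy than BCC for $v_{s',\kappa_*(s)}$. Hence $\kappa_*(s')<\kappa_*(s)$ for $s<s'<3/2$.
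\end{proof}

\section{The scope of the classification}\label{sec:scope}

Some non-lattice competitors can be admitted at no cost. Let $\Lambda\subset\R^2$ be any lattice, $u\in\R^2$ and $h>0$. A \emph{twinned stacking} is a set
\[
 \mathcal X=\bigcup_{j\in\Z}(\Lambda+n_ju)\times\{jh\},
\]
where the steps $n_{j+1}-n_j\in\{\pm1\}$ are periodic. Examples are all lattices, the hexagonal close packing and all periodic Barlow packings. The next argument is in the spirit of the layer comparisons in~\cite{BP}.

\begin{proposition}
For potentials with convergent lattice sums, Theorem~\ref{thm:main} and Corollary~\ref{cor:riesz} remain true when the energy per particle is minimized among all twinned stackings of the given density.
\end{proposition}

\begin{proof}
The theta function of $\mathcal X$, averaged over its points, is
\[
 \frac1{t|\Lambda|}\sum_{k\in\Lambda^*}e^{-\pi|k|^2/t}\sum_{l\in\Z}e^{-\pi th^2l^2}C_k(l),
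\]
where $C_k(l)$ is the mean over $j$ of $\cos(2\pi(n_{j+l}-n_j)k\cdot u)$. This sequence is positive definite, so $C_k(l)=\int\cos(2\pi l\alpha)\,d\mu_k(\alpha)$ for a probability measure $\mu_k$. The inner sum is thus the $\mu_k$-average of a strictly convex function of $\cos2\pi\alpha$, and $C_k(1)=\cos(2\pi k\cdot u)$. By Jensen's inequality, it is at least its value for the lattice $n_j=j$. Equality for all $k$ forces $C_k(2)=\cos(4\pi k\cdot u)$. Then either the steps are constant or $2u\in\Lambda$, and $\mathcal X$ is a lattice. Integration in $t$ completes the proof.
\end{proof}

Two stronger statements are false. Write $E_\kappa=E_{v_{1,\kappa}}$.

\begin{proposition}
\textup{(1)} There are $\kappa_1,\kappa_2,\gamma>0$ such that neither $\B$ nor $\F$ minimizes $E_{\kappa_1}+\gamma E_{\kappa_2}$ among unit-covolume lattices.

\textup{(2)} For $\kappa=\kappa_*(1)$, some periodic configuration of unit density has lower Yukawa energy per particle than every lattice of that density.
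\end{proposition}

\begin{proof}
(1) Fix $\kappa_1<\kappa_*(1)$ and a small $\epsilon>0$ with $E_{\kappa_1}(L_\epsilon)<E_{\kappa_1}(\F)$. Put $\gamma=(E_{\kappa_1}(\F)-E_{\kappa_1}(\B))/E_{\kappa_2}(\B)$. Both cubic lattices then have energy at least $E_{\kappa_1}(\F)$. Since $\lambda_1(L_\epsilon)>\lambda_1(\B)$, we have $\gamma E_{\kappa_2}(L_\epsilon)\to0$ as $\kappa_2\to\infty$. So $L_\epsilon$ beats both for large $\kappa_2$.

(2) This is the classical Maxwell construction. Let $e_R(\varrho)=\varrho E_\kappa(\varrho^{-1/3}R)$. The crossing is transversal by \cite[proof of Theorem~6.1]{LWY}, so $e_{\B}(1)=e_{\F}(1)$ and $e_{\B}'(1)<e_{\F}'(1)$. Thus $e_{\B}(1+\delta)+e_{\F}(1-\delta)<2e_{\F}(1)$ for small $\delta>0$. Fill the two halves of a cube of side $n$ with these two crystals, and repeat periodically. Changing $O(n^2)$ points per cube makes the configuration uniformly separated with density one. All boundary effects are $O(n^2)$ per cube, while the gain is of order $n^3$.
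\end{proof}

We do not address whether BCC and FCC minimize among all configurations away from the transition.

\appendix
\section{Numerical comparisons}\label{app}

Put $a=\pi2^{-4/3}=1.24674\ldots$, $b=\pi2^{1/3}-\beta=0.21793\ldots$ and $c=\pi2^{4/3}-\beta=4.17609\ldots$. Then
\[
 z(t)=e^{\beta t}D(t)=8+6e^{-at}-12e^{-bt}-6e^{-ct}+\zeta(t),
\]
where
\[
 \zeta(t)=\sum_{\ell\ge8}M_\ell e^{-(\ell-3)at}-\sum_{n\ge3}N_ne^{-(\pi2^{1/3}n-\beta)t}.
\]
The nonzero BCC multiplicities with $8\le\ell<16$ are $M_8=12$, $M_{11}=24$ and $M_{12}=8$. For FCC, $N_3=24$ and $N_4=12$. Fixing two coordinates gives $M_\ell<30\ell$ and $N_n<30n$. Compare the $j$th derivative of each term of $\zeta$ with that of the leading term $12e^{-5at}$. For $j\le2$ and $t\ge1$, the ratios are largest at $j=2$, $t=1$. There they sum to less than $1/6$ over the other BCC terms and to less than $1$ over the FCC terms. Hence
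\begin{equation}\label{eq:zeta}
 0\le(-1)^j\zeta^{(j)}(t)\le14(5a)^je^{-5at}\qquad(t\ge1,\ j=0,1,2),
\end{equation}
and the upper bound also holds for the BCC terms alone.

\begin{lemma}[The theta gap]\label{lem:z}
We have $z(T)\le z(T+x)\le(1+3.6x)z(T)$ for $x\ge0$. The function
\[
 h(t)=t\,\partial_t\log\bigl(t^{3/4}D(t)\bigr)=\tfrac34-\beta t+tz'/z
\]
is positive on $(1,1.3]$ and decreases strictly to $-\infty$ on $[1.3,\infty)$.
\end{lemma}

\begin{proof}
For $t\ge1.3$, \eqref{eq:zeta} gives
\begin{align*}
 z'&\ge2.615e^{-bt}-7.481e^{-at}+19e^{-ct}>0,\\
 z''&\le9.327e^{-at}-0.569e^{-bt}-67e^{-ct}.
\end{align*}
The maximum of $12be^{-bt}-6ae^{-at}$ is below $1.194$, and $6ce^{-cT}<0.032$. So $z'<1.226$ on $[T,\infty)$. Since $z(T)>0.341$, the first assertion follows.

On $[1,1.3]$ we have $z''\ge3.7e^{-at}-0.57>0$, and $z(1)=0$. Thus $z'/z\ge1/(t-1)\ge10/3$, and $h>0$.

Multiply the displayed bounds by $e^{at}$ and use the monotonicity of each term. This gives $z''\le2.45z'$ on $[1.3,1.5]$, $z''\le1.5z'$ on $[1.5,3]$, and $z''<0$ for $t\ge3$. In each range $tz''<(2\sqrt{\beta t}-1)z'$. Therefore
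\[
 z^2h'=z(tz''+z')-\beta z^2-tz'^2\le z\bigl(tz''+z'-2\sqrt{\beta t}\,z'\bigr)<0.
\]
Finally, $tz'/z\to0$ as $t\to\infty$.
\end{proof}

\begin{lemma}[Short vectors]\label{lem:cusp}
For $0<q\le1$ and $t\ge1$,
\[
 2e^{-\tau q}+12e^{-\tau(q/4+2/\sqrt{3q})}>\Theta(t,\B)-1.
\]
\end{lemma}

\begin{proof}
The left side decreases in $q$, because $2\sqrt3\,q^{-3/2}e^{-\tau(2/\sqrt{3q}-3q/4)}$ is largest at $q=t=1$, where it is below $0.98$. Take $q=1$ and multiply by $e^{\beta t}$. It suffices to prove
\[
 2e^{0.598t}+12e^{-0.673t}-6e^{-at}>8+14e^{-5at}.
\]
The left side is convex on $[1,\infty)$. At $t=1$ its value exceeds $8.03$ and its derivative exceeds $0.2$. The right side is below $8.03$.
\end{proof}

\begin{lemma}[Even and odd frequencies]\label{lem:rho}
Let $\rho$ be the affine function with $\rho(5\pi/8)=0.96$ and $\rho(\pi)=0.53$. For every admissible plane and $5\pi/8\le\tau\le\pi$, the quantities in \eqref{eq:UV} satisfy $V\le\rho(\tau)U$.
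\end{lemma}

\begin{proof}
The vectors $\pm e_1\pm e_2$ contribute at most
\[
 J_1J_2\bigl(2S\cosh\tau g_3+4|s_1s_2|\sinh\tau g_3\bigr)
\]
to $V$. Here we use $2J_1J_2|s_1s_2|\le J_1^2s_1^2+J_2^2s_2^2$ and $2\sinh y\le\frac25e^{2y}$. The vectors $\pm2e_i$ contribute at most $4J_i^4s_i^2$. For the other vectors,
\[
 \sin^2(\pi x\cdot u)\le(|m_1s_1|+|m_2s_2|)^2\le(m_1^2/J_1+m_2^2/J_2)\,U.
\]
Thus $V\le R(\tau g)\,U$, where
\begin{align*}
 R(\tau g)={}&\max_{\{i,j\}=\{1,2\}}\Bigl(e^{-\tau(g_j-g_3)}+e^{-\tau(g_j+g_3)}
 +\tfrac25e^{-\tau(g_i-2g_3)}+4e^{-3\tau g_i}\Bigr)\\
 &+\frac12\sum_{\substack{m_1+m_2\text{ even}\\m_1^2+m_2^2\ge8}}
 \bigl(m_1^2e^{\tau g_1}+m_2^2e^{\tau g_2}\bigr)e^{-\tau(g_1m_1^2+g_2m_2^2+g_3m_1m_2)}.
\end{align*}
The function $R$ is convex and decreases along rays through admissible $g$. When $g_3=0$, it also decreases in each of $g_1$ and $g_2$.

For type (a), the point $(q_1,q_2,p)$ lies in the polytope with vertices
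\[
 (1,1,0),\ (1,2,0),\ (1.5,1.5,0),\ (1,1,0.21),\ (1,1.79,0.21),\ (1.395,1.395,0.21).
\]
Since $A\le2q_1+q_2-2$, we may replace $g$ by $(q_2,q_1,2p)/(2q_1+q_2-2)$. This point lies in the convex hull of the images of the six vertices. For type (b), we have $g_1\ge g_2\ge1/2$ and $g_1+g_2>1.3$. So $g$ dominates, coordinatewise, a point of the segment from $(0.8,0.5,0)$ to $(0.6,0.6,0)$. The same holds for the images of the three vertices with $p=0$. It therefore suffices to use the following upper bounds for $R$:
\[
 \begin{array}{c|cc}
 g&\tau=5\pi/8&\tau=\pi\\\hline
 (0.8,\,0.5,\,0)&0.88&0.46\\
 (0.6,\,0.6,\,0)&0.87&0.39\\
 (1,\,1,\,0.42)&0.69&0.42\\
 (1.79,\,1,\,0.42)/1.79&0.90&0.53\\
 (1.395,\,1.395,\,0.42)/2.185&0.96&0.52
 \end{array}
\]
The infinite sum contributes less than $0.01$ in the first column and less than $0.001$ in the second. Convexity in $\tau$ completes the proof.
\end{proof}

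\begin{lemma}[Two bounds for the hyperbolic cosine]\label{lem:cosh}
If $Y\ge5$ and $|x|\le Y/2$, then
\[
 \cosh x\ge e^{x^2/(0.79Y)},\qquad\cosh x-1\ge\tfrac38Y\bigl(e^{x^2/(0.955Y)}-1\bigr).
\]
\end{lemma}

\begin{proof}
The function $x^{-2}\log\cosh x$ decreases for $x>0$. At $x=Y/2$ it is at least $(2-4\log2/Y)/Y>1/(0.79Y)$. This proves the first bound.

For the second, expand both sides in $x^2$. The ratios of corresponding coefficients, left over right, form a log-concave sequence which starts above $1$ and tends to $0$. The coefficients of the difference are thus first positive and then negative, and it suffices to consider $x=Y/2$. The function
\[
 \frac{\cosh(Y/2)-1}{Y(e^{Y/3.82}-1)}=\frac{\sinh(Y/4)}Y\cdot\frac{\sinh(Y/4)}{\sinh(Y/7.64)}\,e^{-Y/7.64}
\]
is a product of log-convex factors. At $Y=5$ its value exceeds $0.379$ and its logarithmic derivative exceeds $0.02$. It is therefore greater than $3/8$ for all $Y\ge5$.
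\end{proof}

\begin{thebibliography}{99}
\bibitem{Bet} L. B\'etermin, Local optimality of cubic lattices for interaction energies, \emph{Anal. Math. Phys.} 9 (2019), 403--426.
\bibitem{BP} L. B\'etermin and M. Petrache, Dimension reduction techniques for the minimization of theta functions on lattices, \emph{J. Math. Phys.} 58 (2017), 071902.
\bibitem{CR} J. H. Conway and J. P. Rossetti, Describing the platycosms, arXiv:math/0311476.
\bibitem{CS} J. H. Conway and N. J. A. Sloane, Low-dimensional lattices VI: Voronoi reduction of three-dimensional lattices, \emph{Proc. Roy. Soc. London Ser. A} 436 (1992), 55--68.
\bibitem{CSiso} J. H. Conway and N. J. A. Sloane, On lattices equivalent to their duals, \emph{J. Number Theory} 48 (1994), 373--382.
\bibitem{Ibr} I. A. Ibragimov, On the composition of unimodal distributions, \emph{Theory Probab. Appl.} 1 (1956), 255--260.
\bibitem{LWT} S. Luo and J. Wei, On Sarnak--Str\"ombergsson conjecture, arXiv:2609.17356.
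\bibitem{LWY} S. Luo and J. Wei, On exact solutions to three-dimensional Yukawa lattice model and BCC to FCC phase transitions, arXiv:2610.31456.
\bibitem{LW3} S. Luo and J. Wei, On BCC crystallization for three-point periodic Coulomb systems, arXiv:2612.23538.
\bibitem{Mon} H. L. Montgomery, Minimal theta functions, \emph{Glasgow Math. J.} 30 (1988), 75--85.
\bibitem{MN} C. B. Muratov and M. Novaga, BCC optimality for the three-dimensional Coulomb lattice energy, arXiv:2610.29732.
\bibitem{QCHL} Z. Qiu, X. Cheng, H. Hao and J. Liu, Body-centred cubic and face-centred cubic lattices as minimizers of the three-dimensional Epstein zeta function, arXiv:2612.01679.
\bibitem{RKG} M. O. Robbins, K. Kremer and G. S. Grest, Phase diagram and dynamics of Yukawa systems, \emph{J. Chem. Phys.} 88 (1988), 3286--3312.
\bibitem{SS} P. Sarnak and A. Str\"ombergsson, Minima of Epstein's zeta function and heights of flat tori, \emph{Invent. Math.} 165 (2006), 115--151.
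\end{thebibliography}
\end{document}
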